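\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\me}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
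\newcommand{\vv}{\mathsf v}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Metastability with integrable random interactions]{Metastability for the Curie--Weiss--Potts model with integrable random interactions: limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Metropolis dynamics of the Curie--Weiss--Potts model with i.i.d.\ interaction coefficients of mean one, at fixed temperature, as the number $N$ of spins grows. For coefficients with exponential moments, Dubbeldam, Lenz Burnier, Pulvirenti and Slowik showed that the disorder multiplies the mean transition time by a random factor $R_N$ with tight logarithm. We determine the fluctuations of $R_N$ assuming integrability only. The sequence $\ln R_N$ is tight if and only if the variance is finite. Except for one transition at one temperature, it then has an explicit Gaussian limit, and for every law of infinite variance it obeys a central limit theorem with an explicit diverging variance. Stable limits never occur. For non-degenerate saddles we compute the centring whenever some moment of order larger than one is finite. The law may also depend on $N$: the central limit theorem covers diluted Erd\H{o}s--R\'enyi graphs whose mean degree diverges arbitrarily slowly. The proof rests on a cavity method for capacities.
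\end{abstract}

\maketitle

\section{Introduction}

How much do random interactions change the lifetime of a metastable state? For mean-field ferromagnets this question has been studied in \cite{dHJ21,BMP21,BdHMPS24,DLPS25}, by comparing the disordered model with the model in which each interaction is replaced by its mean. Dubbeldam, Lenz Burnier, Pulvirenti and Slowik \cite{DLPS25} treat the disordered Curie--Weiss--Potts (DCWP) model, with a fixed interaction law that has exponential moments. They prove that it is metastable. They also bound the tails and moments of the ratio $R_N$ of its mean transition time to that of the Curie--Weiss--Potts (CWP) model.

We replace these bounds by limit theorems, and we assume no moment beyond the mean. Interactions of infinite variance lead to different behaviour. A diverging number of bonds then have strength of order one or more, and some pairs of spins are frozen for a very long time. For tail index $\alpha\in(1,2)$ we find
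\[
 \ln R_N=a_N+b_N\,\mathcal N_N,\qquad a_N=(\mathfrak a+o(1))N^{2-\alpha},\qquad b_N\sim\mathfrak b\,N^{1-\alpha/2},
\]
with explicit $a_N,b_N$ and an asymptotically standard normal $\mathcal N_N$. The limit is Gaussian because a very strong bond affects the bottom of the well and the saddle almost equally, so that its effect on the transition time is bounded.

\subsection{The model}
Fix $q\ge2$ and $\beta>0$. On $\cS_N=\{1,\dots,q\}^N$ consider the Hamiltonian
\[
 H_N(\sigma)=-\frac1N\sum_{i<j}J_{ij}\one_{\sigma_i=\sigma_j}
\]
and the Gibbs measure $\mu_N\propto\me^{-\beta H_N}$. The discrete-time Metropolis chain moves from $\sigma$ to a configuration $\eta$ that differs in one spin with probability $(Nq)^{-1}\me^{-\beta[H_N(\eta)-H_N(\sigma)]_+}$. We write $\mathrm P,\mathrm E$ for its law and expectation, and $\tau_\cX$ for the first positive time at which it is in $\cX$. The symbols $\PP,\E$ refer to the disorder. The CWP model is the case $J\equiv1$ and is marked by a tilde. Set
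\[
 \xi_{ij}=\frac{\beta(J_{ij}-1)}N,\qquad \theta_N=N\,\E\bigl[\xi_{12}^2\wedge|\xi_{12}|\bigr].
\]
The following assumption is in force throughout.

\begin{assumption}\label{ass}
For each $N$, the variables $(J_{ij})_{1\le i<j\le N}$ are i.i.d.\ with mean one. Their law may depend on $N$, and $\theta_N\to0$.
\end{assumption}

\begin{example}[Any fixed law of mean one]
If the law does not depend on $N$, then $\theta_N\to0$ by dominated convergence. If $\E|J_{12}|^\alpha<\infty$ with $1<\alpha\le2$, then $\theta_N=O(N^{1-\alpha})$.
\end{example}

\begin{example}[Diluted graphs and strong noise]
The assumption holds whenever $\Var J_{12}=o(N)$. This includes $J_{12}\sim p^{-1}\mathrm{Ber}(p)$ and $J_{12}\sim p^{-1}\mathrm{Pois}(p)$ with $Np\to\infty$.
\end{example}

\subsection{Main results}
Let $\cP$ be the simplex of probability vectors in $\R^q$, and let $L_N(\sigma)\in\cP$ be the vector of colour frequencies. With $|\cdot|$ the Euclidean norm, the free energy of the CWP model, multiplied by $\beta$, is
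\[
 F(x)=-\frac\beta2|x|^2+\sum_ax_a\ln x_a .
\]
Its landscape was determined by Lee \cite{Le22} in terms of thresholds $\beta_1\le\beta_2\le\beta_3\le q$. All three equal $2$ if $q=2$, and $\beta_3<q$ exactly when $q\ge5$. We always assume $\beta>\beta_1$.

The local minima of $F$ are $m_1,\dots,m_q$ and, if $\beta<q$, also $m_0=(1/q,\dots,1/q)$. Here $m_i=(1-s)m_0+se_i$, where $s$ is the largest solution of $\ln\frac{1+(q-1)s}{1-s}=\beta s$. The difference $F(m_0)-F(m_1)$ has the sign of $\beta-\beta_2$. For $\beta<q$, the smaller positive solution gives saddle points $z_{0i}$. For $\beta\ge\beta_3$, the minima $m_i$ and $m_j$ are joined by a saddle point $z_{ij}$ whose $i$th and $j$th coordinates are equal and maximal.

For each local minimum $m_i$, let $\cM_i$ be the preimage under $L_N$ of a nearest lattice point, and let $\cM=\bigcup_i\cM_i$. Following \cite{SS19}, the chain is called \emph{$\varrho$-metastable} if
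\begin{equation}\label{eq:meta}
 K\,\frac{\max_j\mathrm P_{\mu_N|\cM_j}[\tau_{\cM\setminus\cM_j}<\tau_{\cM_j}]}
 {\min_{\cX\subset\cS_N\setminus\cM}\mathrm P_{\mu_N|\cX}[\tau_\cM<\tau_\cX]}\le\varrho,
\end{equation}
where $K$ is the number of local minima. Let $k_1>0$ be the least amount by which $F$ must rise along a path from one local minimum to another. Our first result extends \cite[Theorem 1.9]{DLPS25}.

\begin{theorem}[Metastability]\label{thm:meta}
For every $k<k_1$ and all large $N$, the DCWP chain is $\me^{-kN}$-metastable with probability at least $1-\me^{-N}$.
\end{theorem}

We study the same transitions as \cite{DLPS25}. To each we attach a minimum $m$ and a \emph{relevant saddle} $z$.

\begin{definition}\label{def:trans}\leavevmode
\begin{enumerate}[(i)]
\item For $\beta_1<\beta\le\beta_2$: $\cA=\bigcup_{i\ge1}\cM_i$, $\cB=\cM_0$, $m=m_1$ and $z=z_{01}$.
\item For $\beta_2<\beta<q$: $\cA=\cM_0$, $\cB=\bigcup_{i\ge1}\cM_i$, $m=m_0$ and $z=z_{01}$.
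\item For $\beta>\beta_2$: $\cA=\cM_1$, $\cB=\bigcup_{i\ge2}\cM_i$ and $m=m_1$, with $z=z_{01}$ if $\beta<\beta_3$ and $z=z_{12}$ if $\beta\ge\beta_3$.
\end{enumerate}
Transition (iii) with $q\ge5$ and $\beta=\beta_3$ is the \emph{exceptional case}. There $F(z_{01})=F(z_{12})$, and both saddles are relevant.
\end{definition}

Let $\nu(\sigma)\propto\mu_N(\sigma)\mathrm P_\sigma[\tau_\cB<\tau_\cA]$ be the last-exit biased distribution on $\cA$, and let
\[
 R_N=\mathrm E_\nu[\tau_\cB]\big/\widetilde{\mathrm E}_{\tilde\nu}[\tau_\cB].
\]
The effect of a single bond is described by the function $\psi$ in
\[
 \psi(t)=\ln\frac{1+|m|^2(\me^t-1)}{1+|z|^2(\me^t-1)},\qquad
 S_N=\sum_{i<j}\bigl(\psi(\xi_{ij})-\E\psi(\xi_{ij})\bigr),\qquad
 b_N^2=\binom N2\E\,\psi(\xi_{12})^2 .
\]
We have $|m|\neq|z|$. This is clear if $z=z_{01}$. If $z=z_{12}$, then $|z|^2\le\max_az_a\le\frac12<|m_1|^2$, because $s>\frac{q-2}{q-1}$ for $\beta>\beta_2$. So $\psi$ is bounded and strictly monotone, it has bounded derivatives, and
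\begin{equation}\label{eq:bN}
 b_N^2\asymp N^2\,\E[\xi_{12}^2\wedge1],\qquad \Var S_N=b_N^2+O(\theta_N^2).
\end{equation}

\begin{theorem}[Fluctuations of the mean hitting time]\label{thm:main}
For each relevant saddle there is a deterministic sequence
\begin{equation}\label{eq:aN}
 a_N=\binom N2\E\psi(\xi_{12})+o(1+N\theta_N)
\end{equation}
with the following property. Outside the exceptional case,
\begin{equation}\label{eq:main}
 \ln R_N=a_N+S_N+o_\PP(1+b_N).
\end{equation}
In particular, if $b_N\to\infty$, then $(\ln R_N-a_N)/b_N$ converges in law to $\mathcal N(0,1)$.

In the exceptional case, $R_N^{-1}=\varpi_N\me^{-X_N(z_{01})}+(1-\varpi_N)\me^{-X_N(z_{12})}$, where $\varpi_N\in(0,1)$ is deterministic and each $X_N(z)$ has the expansion \eqref{eq:main} for the saddle $z$.
\end{theorem}

This identifies the role of the moment assumption in \cite[Theorems 1.13 and 1.14]{DLPS25}.

\begin{corollary}\label{cor}
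Suppose that the law of $J_{12}$ is fixed, with variance $v\le\infty$.
\begin{enumerate}[(i)]
\item The sequence $\ln R_N$ is tight if and only if $v<\infty$. If $v=\infty$, then $b_N\to\infty$, and no deterministic recentring of $\ln R_N$ is tight.
\item Let $v<\infty$ and $d=|m|^2-|z|^2$. Outside the exceptional case,
\[
 \ln R_N\ \longrightarrow\ \mathcal N\Bigl(\frac{\beta^2v}4\,d\,(1-|m|^2-|z|^2),\ \frac{\beta^2v}2\,d^2\Bigr)\quad\text{in law.}
\]
If moreover $\E\me^{\varepsilon|J_{12}|}<\infty$ for some $\varepsilon>0$, all positive moments of $R_N$ converge to those of its log-normal limit.
\item If $\E\me^{\varepsilon J_{12}}=\infty$ for all $\varepsilon>0$, then $\E R_N^k=\infty$ for all $k>0$ and all large $N$.
\end{enumerate}
\end{corollary}

When $v=\infty$, the error in \eqref{eq:aN} can exceed $b_N$. Our last result gives the centring to all orders. For a set $E$ of bonds, that is, of pairs $\{i,j\}$, and for $y\in\R^q$, define
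\[
 \varphi_E(y)=\E\ln\sum_{\sigma\in\cS_N}\exp\Bigl(\sum_iy_{\sigma_i}+\sum_{ij\in E}\xi_{ij}\one_{\sigma_i=\sigma_j}\Bigr),\qquad
 \kappa_E=\sum_{E'\subset E}(-1)^{|E\setminus E'|}\varphi_{E'},
\]
\[
 G_{N,k}(y)=-\frac{|y|^2}{2\beta}+\frac1N\sum_{|E|\le k}\kappa_E(y).
\]
The term $\kappa_E$ vanishes if $E$ is disconnected, and it depends only on the shape of $E$. So $G_{N,k}$ involves a bounded number of integrals of dimension at most $k$.

\begin{theorem}[The centring]\label{thm:centre}
Suppose that the law of $J_{12}$ is fixed and has infinite variance. Exclude the case $\beta=q\in\{3,4\}$, and let $k\ge1$. For large $N$, the function $G_{N,k}$ has unique critical points $y_m,y_z$ near $\beta m,\beta z$, and
\[
 a_N=N\bigl(G_{N,k}(y_m)-G_{N,k}(y_z)\bigr)-N\bigl(F(z)-F(m)\bigr)+O(N\theta_N^{k+1})+o(b_N).
\]
If $\E|J_{12}|^\alpha<\infty$ and $(k+1)(\alpha-1)\ge1$, the whole error is $o(b_N)$.
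\end{theorem}

\begin{remark}
Suppose that $t^\alpha\PP[\pm J_{12}>t]\to c_\pm$, with $1<\alpha<2$ and $c_++c_->0$. Put $\Pi(dt)=\frac12\alpha\beta^\alpha c_{\operatorname{sgn}t}|t|^{-1-\alpha}dt$. Then $\theta_N\asymp N^{1-\alpha}$, and the constants in the introduction are
\[
 \mathfrak a=\int\bigl(\psi(t)-\psi'(0)t\bigr)\,\Pi(dt),\qquad \mathfrak b^2=\int\psi^2\,d\Pi .
\]
For $k=1$, Theorem~\ref{thm:centre} reads $a_N=\binom N2\E\psi(\xi_{12})+O(N\theta_N^2)+o(b_N)$. So the first term is already a valid centring if $\alpha>4/3$.

On the Erd\H{o}s--R\'enyi graph with $p\to0$ and $Np\to\infty$, Theorem~\ref{thm:main} gives a central limit theorem with $b_N^2\sim\beta^2\psi'(0)^2/(2p)$ and $pa_N\to\beta^2\psi''(0)/4$.
\end{remark}

\begin{remark}
In the central limit theorem one can always centre at a median. We do not obtain an explicit centring of precision $o(b_N)$ for $N$-dependent laws, for $\beta=q\in\{3,4\}$, or for laws with no moment of order larger than one.
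\end{remark}

For the Ising model on dense Erd\H{o}s--R\'enyi graphs, the transition time was determined up to a polynomial factor in \cite{dHJ21} and up to a tight factor in \cite{BMP21}. The latter result was extended to bounded inhomogeneous couplings in \cite{BdHMPS24}. In equilibrium, fluctuations of Ising partition functions on Erd\H{o}s--R\'enyi graphs were found in \cite{KLS20a,KLS20b}, and heavy-tailed spin glasses were studied in \cite{CKS23}. Assumption~\ref{ass} is a truncated analogue of the mean-field condition in \cite{BM17}.

\subsection{Methods and outline}
We use the potential-theoretic approach of \cite{BEGK01,BdH15}. As in \cite{BMP21,BdHMPS24,DLPS25}, we compare capacities through the Dirichlet and Thomson principles. Applied to the whole disorder at once, these leave a gap. We apply them instead to the removal of a few spins, as in the cavity method for spin glasses \cite{Ta11}, and then they match. This determines how the transition time depends on one bond. A martingale argument and Lindeberg's replacement scheme (cf.\ \cite{Ch06}) then add up the contributions of all bonds.

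\subsubsection{Key notions of potential theory}
We work with the weights
\[
 w(\sigma)=\exp\Bigl(\frac{\beta N}2|L_N(\sigma)|^2+\sum_{i<j}\xi_{ij}\one_{\sigma_i=\sigma_j}\Bigr)\ \propto\ \mu_N(\sigma).
\]
An \emph{edge} $\ell=\{\sigma,\eta\}$ is a pair of configurations that differ in one spin. Its conductance is $c(\ell)=w(\sigma)\wedge w(\eta)$. Let $\cE(f)=\sum_\ell c(\ell)(\nabla_\ell f)^2$. For disjoint $\cA,\cB$, the capacity $\Capa(\cA,\cB)$ is the minimum of $\cE(f)$ subject to $f|_\cA=1$ and $f|_\cB=0$. The minimiser $h$ is the equilibrium potential. By \cite[Chapter 7]{BdH15},
\begin{equation}\label{eq:pot}
 \mathrm P_{\mu_N|\cA}[\tau_\cB<\tau_\cA]=\frac{\Capa(\cA,\cB)}{Nq\,w[\cA]},\qquad
 \mathrm E_\nu\bigl[\text{time in $\cX$ before }\tau_\cB\bigr]=\frac{Nq\sum_{\sigma\in\cX}w(\sigma)h(\sigma)}{\Capa(\cA,\cB)} .
\end{equation}
In any finite network, $\mathfrak d(\ell)=c(\ell)(\nabla_\ell h)^2/\Capa$ is a probability measure on the edges. Let $\Capa'$ be the capacity for other conductances $c'$. Using $h$ in the Dirichlet principle and its unit current in the Thomson principle gives
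\begin{equation}\label{eq:sandwich}
 \Bigl(\sum_\ell\mathfrak d(\ell)\frac{c(\ell)}{c'(\ell)}\Bigr)^{-1}\le\frac{\Capa'}{\Capa}\le\sum_\ell\mathfrak d(\ell)\frac{c'(\ell)}{c(\ell)} .
\end{equation}
By Jensen's inequality, the same bounds hold for a ratio of two sums of weights, with $\mathfrak d$ replaced by the normalised weights.

We shall need to differentiate the conductances, so we also consider
\begin{equation}\label{eq:smooth}
 c_\lambda(\ell)=\bigl(w(\sigma)^{-\lambda}+w(\eta)^{-\lambda}\bigr)^{-1/\lambda},\qquad 2^{-1/\lambda}c\le c_\lambda\le c=c_\infty .
\end{equation}
They belong to the chain that accepts an increase $s$ of $\beta H_N$ with probability $\mathsf a(s)=(1+\me^{\lambda s})^{-1/\lambda}$.

\subsubsection*{Outline}
Section~\ref{sec:meta} proves Theorem~\ref{thm:meta}. Section~\ref{sec:cap} reduces the mean hitting time to two local quantities. Both sections hold for any fixed $\lambda\in[1,\infty]$. Section~\ref{sec:cav} contains the cavity argument and the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}. Section~\ref{sec:centre} proves Theorem~\ref{thm:centre}. Constants $c,C>0$ do not depend on $N$ and may change from line to line.

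\section{Metastability for the DCWP model}\label{sec:meta}

Fix a transition and put $F_*=F(z)$. The components of $\{F<F_*\}$ are called \emph{valleys}, and $V_i$ is the valley containing $m_i$. A \emph{gate} is a point in the closure of two valleys. We use the following facts from \cite{Le22}, in particular Theorems 3.5 and 3.6 there; see also \cite[Section 1.4]{KL26}. They are elementary for $q=2$.

\begin{proposition}\label{prop:land}
The function $F$ has finitely many critical points, and its local minima are non-degenerate.
\begin{enumerate}[(a)]
\item If $\beta<\beta_3$, the valleys $V_0,\dots,V_q$ are distinct. The gates are the points $z_{0i}$, which join $V_0$ to $V_i$.
\item If $\beta=\beta_3<q$, the same holds, with additional gates $z_{ij}$ joining $V_i$ to $V_j$.
\item For transition (ii) with $\beta>\beta_3$, we have $V_1=\dots=V_q\ne V_0$, and the gates are the $z_{0i}$.
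\item In all other cases, $V_1,\dots,V_q$ are distinct and do not contain $m_0$, and the gates are the $z_{ij}$.
\end{enumerate}
The gates are non-degenerate saddles of index one, except when $\beta=q\in\{3,4\}$. In that case all $z_{ij}$ equal $m_0$.
\end{proposition}

\subsection{Preliminary comparison between the CWP and DCWP models}
Fix a sequence $\varepsilon_N\to0$ with $\varepsilon_N\ge1/N$. We regard arrays as symmetric matrices with zero diagonal. An array is \emph{tame} if it can be written as $\xi=\xi'+\xi''$, where
\begin{equation}\label{eq:cut}
 \max_{u,u'\in[-1,1]^N}\ \sum_{i,j}\xi'_{ij}u_iu'_j\le\varepsilon_NN
\end{equation}
and $\xi''$ vanishes outside $I\times I$ for some set $I$ with $|I|\le4\varepsilon_NN$. There is no restriction on the size of $\xi''$.

A bond $e$ is \emph{strong} if $|\xi_e|>1$. Let $\Xi_N$ be the set of arrays that have at most $\varepsilon_NN$ strong bonds and for which $\xi'=\xi\one_{|\xi|\le1}$ satisfies \eqref{eq:cut}. Such an array is tame, and it stays tame when one entry is changed arbitrarily. A random array is \emph{admissible} if its entries are independent and each is either zero or distributed as $\xi_{12}$.

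\begin{lemma}\label{lem:tame}
One can choose $\varepsilon_N$ so that $\PP[\xi\notin\Xi_N]\le\me^{-N}$ for all admissible arrays and all large $N$.
\end{lemma}

\begin{proof}
Since $\E\xi_e=0$, each of $|\E\xi'_e|$, $\E(\xi_e')^2$ and $\PP[|\xi_e|>1]$ is at most $\theta_N/N$. So, for fixed $s>0$, both $\E\me^{t\xi'_e}$ with $|t|\le2s$ and $\E\exp(s\one_{|\xi_e|>1})$ are at most $1+C_s\theta_N/N$. The maximum in \eqref{eq:cut} is attained at sign vectors. With a fixed $\varepsilon$ in place of $\varepsilon_N$, the probability in question is therefore at most $(4^N+1)\exp(-s\varepsilon N+C_sN\theta_N)$. Take $s=3/\varepsilon$, and then let $\varepsilon$ decrease to zero slowly.
\end{proof}

Until the end of Section~\ref{sec:cap}, the array $\xi$ is deterministic and tame, and all estimates are uniform over tame arrays. Let $W=\max_\sigma\exp(\sum_{i<j}\xi''_{ij}\one_{\sigma_i=\sigma_j})$. By \eqref{eq:cut} and Stirling's formula,
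\begin{equation}\label{eq:weights}
 w[L_N=x]\le W\me^{-NF(x)+o(N)}
\end{equation}
uniformly over lattice points $x$. On compact subsets of the interior of $\cP$, the reverse inequality also holds. It holds even if we freeze the spins in $I$ at a maximiser for $W$, since every remaining configuration then has weight $W\me^{\beta N|x|^2/2+o(N)}$.

By \eqref{eq:cut}, $\sum_{i\notin I}|\sum_j\xi_{ij}\one_{\sigma_j=a}|\le\varepsilon_NN$ for every $\sigma$ and $a$. The function $\mathsf a$ is bounded and Lipschitz. Hence, from any $\sigma$ with $L_N(\sigma)=x$, the probability that a spin changes from colour $a$ to colour $b$ is
\[
 p_{ab}(x)+o(1),\qquad p_{ab}(x)=q^{-1}x_a\,\mathsf a\bigl(\beta(x_a-x_b)\bigr).
\]
Let $\phi_t$ be the flow of $\dot x_a=\sum_b(p_{ba}-p_{ab})(x)$, and let $\sigma(n)$ denote the chain. The inequalities of Azuma and Gronwall show that, for $T,\eta>0$ and large $N$,
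\begin{equation}\label{eq:track}
 \max_\sigma\mathrm P_\sigma\Bigl[\max_{n\le TN}\bigl|L_N(\sigma(n))-\phi_{n/N}(L_N(\sigma))\bigr|>\eta\Bigr]\le\me^{-c(T,\eta)N}.
\end{equation}
The flow enters the interior of $\cP$ at once, and $p_{ab}/p_{ba}=\exp(\partial_aF-\partial_bF)$. So $F$ decreases strictly along the flow except at critical points, and every trajectory converges to a critical point.

For a valley $V$, let $O_V$ be the set of points whose trajectory enters $V$. These sets are open and disjoint. Every non-critical point of $\overline V$ lies in $O_V$, because its trajectory stays in $\overline V$ and drops below $F_*$.

\begin{lemma}\label{lem:dyn}\leavevmode
\begin{enumerate}[(i)]
\item $\max_\sigma\mathrm E_\sigma[\tau_\cM]\le\me^{o(N)}$.
\item Let $K\subset O_V$ be compact. There is $c>0$ such that the following holds for all small $\varepsilon>0$ and all large $N$. From any point of $L_N^{-1}(K)$, with probability at least $1-\me^{-cN}$, we have $\tau_\cM\le\me^{\varepsilon N}$ and the set $\cM_i$ visited at time $\tau_\cM$ has $m_i\in V$.
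\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a small $\eta>0$. By compactness, every trajectory comes within distance $\eta$ of a critical point in bounded time. By \eqref{eq:track}, with probability at least $1/2$, the chain comes within distance $2\eta$ of a critical point $x$ in $O(N)$ steps. Near $x$, every possible step of $L_N$ has probability bounded below.

If $x$ is a local minimum, we force the chain into $\cM$ at a cost $\me^{-C\eta N}$. Otherwise we force it, at the same cost, to a lattice approximation of a point $x'$ with $|x'-x|<\eta$ and $F(x')<F(x)$. From there it follows the flow to a strictly lower critical point. The number of such rounds is at most the number of critical points. So $\min_\sigma\mathrm P_\sigma[\tau_\cM\le T_\eta N]\ge\me^{-C\eta N}$ for some $T_\eta$, with $C$ independent of $\eta$. This gives (i).

(ii) Let $K'=V\cap\{F\le F_*-\delta\}$, with $\delta$ so small that all critical points in $V$ lie strictly below $F_*-\delta$. For some $T$, the map $\phi_T$ sends $K\cup K'$ into the interior of $K'$. Up to time $T$, these trajectories stay in a compact subset of $O_V$, which contains no local minimum outside $V$. By iterating \eqref{eq:track}, the chain avoids all $\cM_j$ with $m_j\notin V$ for $\me^{\varepsilon N}$ steps, except with probability $\me^{(\varepsilon-c)N}$. By (i) and the Markov property, $\mathrm P_\sigma[\tau_\cM>\me^{\varepsilon N}]$ is superexponentially small.
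\end{proof}

\subsection{Proof of Theorem~\ref{thm:meta}}
By Lemma~\ref{lem:tame} we may assume that $\xi$ is tame. By \eqref{eq:pot}, applied to the pair $(\cX,\cM)$, the denominator in \eqref{eq:meta} is at least $1/\max_\sigma\mathrm E_\sigma[\tau_\cM]\ge\me^{-o(N)}$.

For the numerator, take as test function the indicator that $L_N$ lies in the component of $\{F<F(m_j)+k_1\}$ containing $m_j$. With \eqref{eq:weights} this gives $\Capa(\cM_j,\cM\setminus\cM_j)\le W\me^{-N(F(m_j)+k_1)+o(N)}$. Since $w[\cM_j]\ge W\me^{-NF(m_j)-o(N)}$, the claim follows from \eqref{eq:pot}. \qed

\section{Estimates of the capacity and of the harmonic sum}\label{sec:cap}

\subsection{Local capacities}
Fix $r_0>0$ so that the closed $r_0$-balls around the critical points are disjoint and lie in the interior of $\cP$. We also require that such a ball meets $\overline V$ only if its centre lies in $\overline V$, and is contained in $V$ if its centre lies in $V$. Let $0<r<r_0/2$.

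Write $V^\rho$ for the closed $\rho$-neighbourhood of $V$. Choose $\rho>0$ so small that the sets $V^{2\rho}$ of different valleys meet only at distance less than $r/2$ from the gates, and that $V^{2\rho}$ contains no local minimum outside $V$. The set $\{F\le F_*\}$ consists of the closures of the valleys and possibly an isolated local minimum. So, by compactness, there is $\delta>0$ with the following properties.
\begin{enumerate}
\item[(G1)] Every point of $\{F\le F_*+\delta\}$ is within distance $\rho/2$ of a valley or of a local minimum.
\item[(G2)] For a gate $z$, the compact set $\{x\in V^\rho:F(x)\le F_*+\delta,\ r/2\le|x-z|\le2r\}$ lies in $O_V$.
\end{enumerate}
A quantity is \emph{negligible} if it is $O(W\me^{-N(F_*+c)})$ for some $c>0$. We write $\approx$, $\lesssim$, $\gtrsim$ for relations that hold up to negligible additive errors. An edge is \emph{high} if $F(L_N)>F_*+\delta$ at one of its ends. By \eqref{eq:weights}, the total conductance of the high edges is negligible.

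The cavity argument needs some freedom in the order parameter. Let $\Lambda:\cS_N\to\cP$ be any map with $|\Lambda-L_N|\le8\varepsilon_N$, and let $U_x=\{|\Lambda-x|<r\}$. To each gate we attach an adjacent valley: $V(z_{ij})=V_i$ for $0\le i<j$, and $V(z)=V_1$ for the degenerate gate. Let $\chi_z$ be the indicator of $V(z)^\rho$. Define
\[
 Z_m=w[U_m],\qquad
 C_z=\min\Bigl\{\sum_{\ell\cap U_z\neq\emptyset}c_\lambda(\ell)(\nabla_\ell f)^2\ :\ f=\chi_z(\Lambda)\text{ outside }U_z\Bigr\}.
\]

\begin{proposition}\label{prop:cap}\leavevmode
\begin{enumerate}[(i)]
\item $C_z=W\me^{-NF_*+o(N)}$ for every gate $z$.
\item Up to a factor $1+o(1)$, $C_z$ does not depend on $\Lambda$, $r$ or $\rho$.
\item If also $\sum|\xi''_{ij}|=o(N)$, then $\Capa(\cA,\cB)=(1+o(1))\sum_z\gamma_zC_z$. The sum is over the relevant saddles, and the constants $\gamma_z>0$ do not depend on $\xi$ or $N$.
\end{enumerate}
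\end{proposition}

\begin{proof}
\emph{Step 1: proof of (i).} The test function equal to $\one_{V(z)}(\Lambda)$ on $U_z$ varies only on edges where $F(L_N)\ge F_*-o(1)$. This gives the upper bound.

For the lower bound, fix $\eta>0$. Choose a path from $V(z)$ to another valley adjacent to $z$, inside the ball of radius $3r/2$ around $z$ and with both ends on its boundary. We can arrange that $F\le F_*+\eta$ on the path, and that the path leaves the two valleys only within distance $r/2$ of $z$. Approximate it by a lattice path of length $O(N)$, and freeze the spins in $I$ as after \eqref{eq:weights}.

Let $\bar f(x)$ be the uniform average of the minimiser over the slice $\{L_N=x\}$. Along the path, $\bar f$ goes from $1$ to $0$. The edges between two consecutive slices form a biregular graph, and those that do not meet $U_z$ carry no gradient. By Jensen's inequality, they contribute at least $W\me^{-N(F_*+\eta)-o(N)}$ times the squared increment of $\bar f$. Some increment is at least $c/N$, which proves (i).

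\emph{Step 2: two bounds.} Assign a value $\alpha(V)\in[0,1]$ to each valley. Assume that, at each gate $z$, the adjacent valleys other than $V(z)$ have a common value $\alpha_z$. This is a restriction only at the degenerate gate. Put $d_z=|\alpha(V(z))-\alpha_z|$.

Outside $\bigcup_zU_z$, let $f=\alpha(V)$ where $\Lambda\in V^\rho$, and $f=0$ elsewhere. On $U_z$, let $f=\alpha_z+(\alpha(V(z))-\alpha_z)f_z$, where $f_z$ is the minimiser for $C_z$. By (G1), an edge that is not high carries no gradient unless it meets some $U_z$, and in that case the second formula for $f$ holds at both of its ends. Therefore
\begin{equation}\label{eq:up}
 \cE(f)\lesssim\sum_zd_z^2C_z .
\end{equation}
Moreover, $f=\alpha(V)$ on $\cM_i$ if $m_i\in V$, and $f=0$ on any other $\cM_i$.

Let $\cE^z$ be the energy of the edges inside $\{|L_N-z|\le r_0\}$. Suppose that a function $h$ is exponentially close to $\alpha(V)$ on $L_N^{-1}(K)$, for every valley $V$ adjacent to $z$ and every compact $K\subset O_V$. Then
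\begin{equation}\label{eq:low}
 \cE^z(h)\gtrsim d_z^2C_z .
\end{equation}
To see this, let $\eta=\me^{-cN}$ bound the error on the sets in (G2). By (i) we may assume $d_z>2\eta$. Apply to $h$ an affine map of slope $\pm(d_z-2\eta)^{-1}$ and truncate to $[0,1]$. By (G1) and (G2), we can do this so that the result equals $\chi_z(\Lambda)$ at the outer end of every boundary edge of $U_z$ that is not high. Correcting the remaining boundary values has negligible cost. So $\cE^z(h)\gtrsim(d_z-2\eta)^2C_z\approx d_z^2C_z$.

\emph{Step 3: proof of (ii).} The valley $V(z)$ contains a single local minimum $m_i$. Let $h$ be the equilibrium potential of $(\cM_i,\cM\setminus\cM_i)$. Let $\alpha$ equal $1$ on $V(z)$ and $0$ on the other valleys. By Lemma~\ref{lem:dyn}(ii), \eqref{eq:low} holds at every gate $z'$. On the other hand, $\sum_{z'}\cE^{z'}(h)\le\cE(h)\lesssim\sum_{z'}d_{z'}^2C_{z'}$ by \eqref{eq:up}. Hence $C_z\approx\cE^z(h)$, and the right-hand side does not involve $\Lambda$, $r$ or $\rho$.

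\emph{Step 4: proof of (iii).} Take $\Lambda=L_N$. The weights are invariant under permutations of the colours, so $C_{z_{0i}}=C_{z_{01}}$ and $C_{z_{1j}}=C_{z_{12}}$. Let $h$ be the equilibrium potential of $(\cA,\cB)$. Put $\alpha=1$ on the valleys of $\cA$ and $\alpha=0$ on those of $\cB$. If this covers all valleys adjacent to a gate, then Lemma~\ref{lem:dyn}(ii), \eqref{eq:up} and \eqref{eq:low} give the claim. The constant is $q$ for transitions (i) and (ii). For transition (iii) it is $q-1$, or $1$ if the gate is degenerate.

There remains transition (iii) in cases (a) and (b) of Proposition~\ref{prop:land}. We show that $h$ is exponentially close to a constant on $\cM_0$. By \cite{DS81}, the uniform measure $u$ on $\cM_0$ satisfies
\[
 \Var_u(g)\le\frac1{2N}\sum_{i<j}u\bigl[(g(\sigma^{ij})-g(\sigma))^2\bigr],
\]
where $\sigma^{ij}$ is $\sigma$ with the spins at $i$ and $j$ exchanged. An exchange is a path of two edges, and each edge is used by $O(N)$ such paths. Since $\sum|\xi''_{ij}|=o(N)$, all weights on these paths agree up to a factor $\me^{o(N)}$. Hence
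\[
 \Var_{\mu_N|\cM_0}(g)\le\me^{o(N)}\cE(g)/w[\cM_0]\qquad\text{for all }g:\cS_N\to\R .
\]
Applied to harmonic extensions, this shows that the chain watched on $\cM_0$ has spectral gap at least $\me^{-o(N)}$. Its holding probabilities are at least $1/q$. So, for any $\varepsilon>0$, it is within $\me^{-N}$ of equilibrium after $\lceil\me^{\varepsilon N}\rceil$ steps. By Lemma~\ref{lem:dyn}(ii), each of its steps changes the expectation of $h$ by at most $\me^{-cN}$. Taking $\varepsilon<c$, we find that $h$ is exponentially close to a constant $\alpha(V_0)$ on $\cM_0$. By Lemma~\ref{lem:dyn}(ii), the same holds over compact subsets of $O_{V_0}$.

Now \eqref{eq:low} applies at all gates, and \eqref{eq:up} applies with any value on $V_0$. Since $\min_\alpha\{(1-\alpha)^2+(q-1)\alpha^2\}=(q-1)/q$, the claim holds with $\gamma_{z_{01}}=(q-1)/q$ and, in case (b), $\gamma_{z_{12}}=q-1$.
\end{proof}

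\subsection{The harmonic sum}

\begin{lemma}\label{lem:harm}
Up to a factor $1+o(1)$, $Z_m$ does not depend on $\Lambda$ or $r$. The equilibrium potential of $(\cA,\cB)$ satisfies $\sum_\sigma w(\sigma)h(\sigma)=(\gamma+o(1))Z_m$, where $\gamma=q$ for transition (i) and $\gamma=1$ otherwise.
\end{lemma}

\begin{proof}
The first claim and the estimate $Z_m=W\me^{-NF(m)+o(N)}$ follow from \eqref{eq:weights} and its converse. Configurations with $F(L_N)>F(m)+\delta'$ contribute $o(Z_m)$ to the sum. For small $\delta'>0$, the rest of $\cP$ is covered by the $r$-balls around the minima of $\cA$ and by a compact subset $K$ of the valleys of $\cB$. Over the balls, $h=1-o(1)$ by Lemma~\ref{lem:dyn}(ii), so they contribute $(\gamma+o(1))Z_m$.

By the same lemma, the expected time spent in $L_N^{-1}(K)$ before $\tau_\cB$ is at most $\me^{o(N)}$. By \eqref{eq:pot}, \eqref{eq:up} and Proposition~\ref{prop:cap}(i), this set contributes at most $W\me^{-NF_*+o(N)}=o(Z_m)$.
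\end{proof}

\section{Cavity estimates}\label{sec:cav}

\subsection{Dependence on one bond}
Fix a relevant saddle $z$, a radius $r$ and $\lambda<\infty$. For an arbitrary array put
\[
 X(\xi)=\ln Z_m-\ln C_z,\qquad\text{with }\Lambda=L_N .
\]
For a bond $e$, let $\xi^{e,t}$ be the array with entry $e$ replaced by $t$, and let $u_e(t)=X(\xi^{e,t})-\psi(t)$. We show that $u_e$ is nearly constant.

\begin{lemma}\label{lem:der}
The first three derivatives of $u_e$ are bounded by a constant $C_\lambda$, uniformly in $N$, $r$ and $\xi$.
\end{lemma}

\begin{proof}
Each $\ln w(\sigma)$ is affine in $t$, with slope $0$ or $1$. This settles the term $\ln Z_m$. It also shows that $|\partial_t^jc_\lambda|\le C_\lambda c_\lambda$ for $j\le3$.

Let $Q$ be the bilinear form defining $C_z$, and let $f$ be the minimiser. Then $Q(f,g)=0$ for all $g$ supported in $U_z$. Differentiating this identity gives $Q(\dot f,\dot f)=-Q'(f,\dot f)$, so $Q(\dot f,\dot f)\le C_\lambda C_z$ by Cauchy--Schwarz. Using the identity and its first two derivatives, we also get
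\[
 C_z'=Q'(f,f),\quad C_z''=Q''(f,f)+2Q'(f,\dot f),\quad C_z'''=Q'''(f,f)+6Q''(f,\dot f)+6Q'(\dot f,\dot f).
\]
All three are at most $C_\lambda C_z$ in absolute value.
\end{proof}

\begin{proposition}\label{prop:cav}
Let $T_e=\{\xi^{e,0}\in\Xi_N\}$, and let $\osc u_e=\sup_\R u_e-\inf_\R u_e$. Uniformly over admissible arrays,
\[
 \E\bigl[(\osc u_e)^2;T_e\bigr]\le Cr^2+o(1),
\]
where $C$ does not depend on $r$.
\end{proposition}

\begin{proof}
Let $e=\{1,2\}$. Let $\cC$ be the set of sites joined to $1$ or $2$ by strong bonds of $\xi^{e,0}$, including $1$ and $2$, and let $n=|\cC|$. By counting trees, the strong cluster of a site has at least $j$ sites with probability at most $(\me\theta_N)^{j-1}$. Hence
\begin{equation}\label{eq:cluster}
 \PP[n>2]\to0,\qquad \E A^n=O(1)\quad\text{for every fixed }A\ge1.
\end{equation}

\emph{Step 1: removing the cluster.} Let $\Lambda(\sigma)$ be the value of $L_N$ after giving colour $1$ to all sites of $\cC$. On $T_e$, all arrays $\xi^{e,t}$ are tame and $|\Lambda-L_N|\le8\varepsilon_N$. By Proposition~\ref{prop:cap}(ii) and Lemma~\ref{lem:harm}, we may compute $X(\xi^{e,t})$ with this $\Lambda$. The error is $o(1)$, uniformly in $t\in\R$.

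Write $\sigma=(\zeta,\hat\sigma)$, where $\zeta$ is the configuration on $\cC$. Let $\hat x_a$ be the number of spins of colour $a$ in $\hat\sigma$, divided by $N$. Then
\[
 w(\sigma)=\hat w(\hat\sigma)\,w_\cC(\zeta)\exp\Bigl(\beta\sum_{i\in\cC}\hat x_{\zeta_i}+Y(\zeta,\hat\sigma)\Bigr),\qquad
 Y=\sum_{i\in\cC,\,j\notin\cC}\xi_{ij}\one_{\zeta_i=\hat\sigma_j}.
\]
Here $w_\cC(\zeta)=\exp(\sum_{i<j\text{ in }\cC}(\xi_{ij}^{e,t}+\beta/N)\one_{\zeta_i=\zeta_j})$, and $\hat w$ involves only bonds outside $\cC$. Only $w_\cC$ depends on $t$. Put
\[
 \Theta(x)=\sum_\zeta w_\cC(\zeta)\exp\Bigl(\beta\sum_{i\in\cC}x_{\zeta_i}\Bigr).
\]

The set $U_z$ and the boundary values depend only on $\hat\sigma$. With the weights $\hat w$, they define a network on the configurations $\hat\sigma$. Let $\hat C$ be its capacity and $\mathfrak d$ the measure from \eqref{eq:sandwich}. Its minimiser, viewed as a function of $\sigma$, has no gradient on the edges that change $\zeta$. Using it as a test function gives an upper bound on $C_z$. For a lower bound, delete the edges that change $\zeta$ and apply \eqref{eq:sandwich} for each $\zeta$ separately. We have $|\hat x-z|\le2r$ on this network, and $c_\lambda$ is monotone and homogeneous in the weights. The two bounds therefore give
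\begin{equation}\label{eq:cav}
 \Bigl|\ln\frac{C_z}{\hat C\,\Theta(z)}\Bigr|\le2\beta rn+D_z,\qquad
 D_z=\sum_\zeta\sum_\ell\mathfrak d(\ell)\sum_{\hat\sigma\in\ell}\bigl(\me^{|Y(\zeta,\hat\sigma)|}-1\bigr).
\end{equation}
In the same way, $|\ln(Z_m/(\hat Z\Theta(m)))|\le2\beta rn+D_m$. Here $\hat Z$ is the $\hat w$-weight of $U_m$, and $D_m$ is defined with the normalised weights $\hat w$ on $U_m$ in place of $\mathfrak d$. None of $\hat C,\hat Z,D_z,D_m$ depends on $t$.

\emph{Step 2: the main term.} We always have $|\ln(\Theta(m)/\Theta(z))|\le\beta n$, however strong the bonds in $\cC$ are. At a critical point $x$ of $F$, the vector $(\me^{\beta x_a})_a$ is proportional to $x$. So, if $n=2$, then $\Theta(x)$ is a constant multiple of $1+|x|^2(\me^{t+\beta/N}-1)$, and $\ln(\Theta(m)/\Theta(z))$ equals a constant plus $\psi(t)+O(1/N)$. On $T_e$ we conclude that
\[
 \osc u_e\le C\bigl(rn+n\one_{n>2}+D_z+D_m\bigr)+o(1).
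\]

\emph{Step 3: the error terms.} Condition on the set of strong bonds and on all entries outside $\cC$. This determines $\cC$, $\hat w$ and $\mathfrak d$. (If $n>4\varepsilon_NN$, then $T_e$ fails and we set $D_z=D_m=0$.) The entries appearing in $Y$ are then independent and bounded by $1$. Their means and second moments are $O(\theta_N/N)$. Since $(\me^{|Y|}-1)^2\le\me^{2Y}+\me^{-2Y}-2$, the conditional expectation of $D_z^2+D_m^2$ is at most $Cq^{2n}(\me^{Cn\theta_N}-1)$. The claim now follows from \eqref{eq:cluster}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D_e=\osc u_e+\sup|u_e'|+\sup|u_e''|$. By Taylor's formula and Lemma~\ref{lem:der}, $D_e\le4s^{-2}\osc u_e+C_\lambda s$ for $0<s\le1$. With $s=r^{1/3}$, Proposition~\ref{prop:cav} gives
\[
 \E[D_e^2;T_e]\le\eta^2\quad\text{for large }N,\qquad\text{where }\eta=C_\lambda r^{1/3}.
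\]
The function $u_e$ and the event $T_e$ are independent of $\xi_e$. Furthermore,
\begin{equation}\label{eq:u}
 |u_e(t)-u_e(0)|\le D_e(|t|\wedge1),\qquad |u_e(t)-u_e(0)-tu_e'(0)|\le2D_e(t^2\wedge|t|).
\end{equation}
Both left-hand sides are also at most $C_\lambda|t|$. We use this last bound on $T_e^c$. By Lemma~\ref{lem:tame}, the events $T_e^c$ contribute only $O(N^2\me^{-N})$ to the two estimates below.

Let $\Phi(\xi)=X(\xi)-\sum_e\psi(\xi_e)$, and reveal the entries one at a time. The martingale increment of $\Phi$ at $e$ is a conditional expectation of $g_e-\E_eg_e$, where $g_e=u_e(\xi_e)-u_e(0)$ and $\E_e$ integrates over $\xi_e$. Splitting $g_e$ according to $T_e$ splits the martingale into two martingales. We bound the first in $L^2$ by orthogonality and the second in $L^1$. By \eqref{eq:u} and \eqref{eq:bN},
\[
 \E|\Phi-\E\Phi|\le\Bigl(\sum_e\E[g_e^2;T_e]\Bigr)^{1/2}+o(1)\le C\eta\,b_N+o(1).
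\]
Next, pass from the zero array to $\xi$ by switching on one entry at a time. All intermediate arrays are admissible, and $\E[\xi_eu_e'(0)]=0$. The second bound in \eqref{eq:u} therefore gives
\[
 |\E\Phi-X(0)|\le\eta\,N\theta_N+o(1).
\]

Let $X^\infty$ be the quantity $X$ for $\lambda=\infty$ and some fixed small radius. By \eqref{eq:smooth}, Proposition~\ref{prop:cap}(ii) and Lemma~\ref{lem:harm}, we have $|X^\infty-X|\le1/\lambda+o(1)$ on tame arrays. For $j\in\mathbb N$, take $\lambda=j$ and $r$ so small that $\eta\le1/j$. Let $j=j(N)\to\infty$ slowly, and set $a_N=\E X(\xi)-X(0)$. Then \eqref{eq:aN} holds, and
\begin{equation}\label{eq:X}
 X^\infty(\xi)-X^\infty(0)=a_N+S_N+o_\PP(1+b_N).
\end{equation}

The sum of $|\xi_e|$ over the strong bonds has expectation at most $N\theta_N$. So Proposition~\ref{prop:cap}(iii) applies with probability tending to one, and it also applies to the zero array. Together with Lemma~\ref{lem:harm} and \eqref{eq:pot}, it gives
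\[
 \mathrm E_\nu[\tau_\cB]^{-1}=\frac{1+o(1)}{Nq\gamma}\sum_z\gamma_z\,\me^{-X_z^\infty(\xi)},
\]
where the sum is over the relevant saddles. By \eqref{eq:X}, this proves both \eqref{eq:main} and the formula in the exceptional case. Finally, $S_N$ is a sum of independent, uniformly bounded variables. If $b_N\to\infty$, Lindeberg's theorem and \eqref{eq:bN} show that $S_N/b_N\to\mathcal N(0,1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $v<\infty$. Then $b_N$ and $N\theta_N$ are bounded. We have
\[
 \psi(t)=d\,t+\tfrac12d\,(1-|m|^2-|z|^2)\,t^2+O\bigl(t^2(|t|\wedge1)\bigr).
\]
The remainders sum to $o(1)$ in $L^1$, by dominated convergence. Also $\sum_e\xi_e\to\mathcal N(0,\beta^2v/2)$ in law and $\sum_e\xi_e^2\to\beta^2v/2$ in probability. This proves tightness in all cases, and the limit in (ii). Under exponential moments, \cite[Theorem 1.14]{DLPS25} gives $\limsup_N\E R_N^k<\infty$ for every $k\ge1$. So the moments converge by uniform integrability.

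Let $v=\infty$. Then $b_N\to\infty$ by \eqref{eq:bN} and Fatou's lemma. By the central limit theorem, a variable of the form \eqref{eq:main} lies in any deterministic interval of bounded length with probability $o(1)$. In the exceptional case, $\ln R_N$ is within $\ln2$ of a deterministic shift of one of two such variables. This completes (i).

For (iii), fix a large $N$ and $\varepsilon>0$. There are infinitely many $n>N$ with $\PP[n\le J_{12}\le n+1]\ge\me^{-\varepsilon n}$. Suppose that all couplings lie in $[n,n+1]$. Then changing a spin to a most frequent colour lowers the energy. From any point of $\cA$, do this with all spins of one other colour, then with those of the next, and so on. This path avoids $\cB$. Indeed, for transition (ii) some frequency is always $0$ or $1/q+o(1)$, and for the other transitions the dominant frequency increases.

The chain follows this path with probability at least $(Nq)^{-N}$. It then stays in a monochromatic configuration for a mean time at least $\me^{\beta n/2}$. So $\E R_N^k\ge c_{N,k}\exp(k\beta n/2-\varepsilon nN^2)$. Choose $\varepsilon$ small and let $n\to\infty$.
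\end{proof}

\section{Estimates of the centring}\label{sec:centre}

We now work under the hypotheses of Theorem~\ref{thm:centre}, with $\lambda=\infty$ and a small fixed $r$. We first remove the bounded part of the disorder. What remains can be controlled by subcritical percolation.

\subsection{Truncation and percolation}
Let $M=b_N^{1/3}$, so that $M\to\infty$. Put $J^\flat_e=J_e$ if $|J_e|>M$, and $J_e^\flat=\E[J_e\mid|J_e|\le M]$ otherwise. The corresponding array $\xi^\flat$ is centred, and $N\E|\xi_e^\flat|\to0$. Passing to $\xi^\flat$ increases $\E[\xi_e^2\wedge|\xi_e|]$ and $\E[\xi_e^2\wedge1]$ by at most a constant factor.

Given $\xi^\flat$, the differences $\xi_e-\xi_e^\flat$ are independent, centred and bounded by $2\beta M/N$. By Hoeffding's lemma, the ratio of the two weights of a configuration has conditional expectation at most $\me^{CM^2}$, and so does its inverse. Hence \eqref{eq:sandwich} and Markov's inequality give
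\begin{equation}\label{eq:flat}
 X(\xi)-X(\xi^\flat)=O_\PP(M^2)=o_\PP(b_N).
\end{equation}
From now on, all weights are formed with $\xi^\flat$. For $y\in\R^q$, let $\mu_y$ be the probability measure proportional to the summands in
\[
 G(y)=-\frac{|y|^2}{2\beta}+\frac1N\ln\sum_\sigma\exp\Bigl(\sum_iy_{\sigma_i}+\sum_{i<j}\xi^\flat_{ij}\one_{\sigma_i=\sigma_j}\Bigr).
\]
Let $G_0(y)=-|y|^2/(2\beta)+\ln\sum_a\me^{y_a}$ and $\pi_a(y)=\me^{y_a}/\sum_b\me^{y_b}$.

We use the Edwards--Sokal representation for couplings of both signs \cite{ES88,Ne94}. A bond with positive coupling is \emph{satisfied} if its two spins agree, and a bond with negative coupling is satisfied if they differ. Up to a constant, the Boltzmann factor of $e$ is $1+(\me^{|\xi^\flat_e|}-1)\one_{e\text{ satisfied}}$. Expanding the product couples $\sigma\sim\mu_y$ with a set $\omega$ of open bonds, all of them satisfied. Given $\sigma$, the bonds are open independently, with probabilities at most $|\xi_e^\flat|\wedge1$. Given $\omega$, an isolated spin has law $\pi(y)$.

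Let $P_n$ be independent percolation with probabilities $n|\xi_e^\flat|\wedge1$. It dominates the union of $n$ independent copies of $\omega$. Averaged over $\xi^\flat$, it is an Erd\H{o}s--R\'enyi graph of mean degree $o(1)$. So its cluster sizes have bounded moments of every order, and
\[
 \mathfrak s=\sum_{i\ne j}P_2[i\leftrightarrow j]\qquad\text{satisfies}\qquad\E\,\mathfrak s=o(N).
\]
Let $\Delta_e$ denote the value of a quantity minus its value with the bond $e$ deleted, and let $\Delta_E=\prod_{e\in E}\Delta_e$. The next lemma uses the exchange argument of disagreement percolation \cite{vdB93}. It holds for arbitrary couplings, also when parallel bonds are allowed.

\begin{lemma}\label{lem:swap}\leavevmode
\begin{enumerate}[(i)]
\item For each site $i$, let $A_i$ depend only on $\sigma_i$ and on whether $i$ is isolated, with $|A_i|\le1$. Then $|\Cov(A_i,A_j)|\le2P_2[i\leftrightarrow j]$.
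\item With $n=2^{|E|}$,
\[
 |\Delta_E\,\mu_y[\sigma_i=a]|\le n\,P_n[\text{all bonds of $E$ are open and lie in the cluster of }i].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take two independent copies of $(\sigma,\omega)$. The covariance is half the mean of $(A_i-A_i')(A_j-A_j')$. Exchange the two copies on the cluster of $i$ in $\omega\cup\omega'$. This preserves their joint law. If $j$ is not in the cluster, it changes the sign of the product.

(ii) For each $T\subset E$, take an independent sample $(\sigma^T,\omega^T)$ of the model with $E\setminus T$ deleted. We must bound the mean of $\sum_T(-1)^{|T|}\one_{\sigma_i^T=a}$. Let $K$ be the cluster of $i$ in $\bigcup_T\omega^T$. Suppose that some bond of $E$ is not an open bond of $K$, and let $e$ be the first such bond. Exchange the spins and open bonds on $K$ within each pair of samples $T$, $T\triangle\{e\}$. This is a weight-preserving involution. It leaves $K$ and $e$ unchanged and reverses the sign of the sum. So this event contributes zero.
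\end{proof}

By (i) and the law of isolated spins, the first and second derivatives of $G-G_0$ are $O(\mathfrak s/N)$, uniformly in $y$.

Let $x$ be a critical point of $F$. Then $\beta x$ is critical for $G_0$, and $G_0(\beta x)=-F(x)$. With $\Sigma=\operatorname{diag}(x)-xx^{\mathsf T}$, the Hessian of $G_0$ at $\beta x$ is $\Sigma-1/\beta$. The Hessian of $F$ at $x$ is $\Sigma^{-1}-\beta$ on the tangent space of $\cP$. So the Hessian of $G_0$ is negative definite at $\beta m$. At $\beta z$ it is invertible and has exactly one positive eigenvalue, whose unit eigenvector $\vv$ is the unstable direction of $F$. If $\mathfrak s=o(N)$, then $G$ has unique critical points $\hat y_m,\hat y_z$ near $\beta m,\beta z$, and they converge to $\beta m,\beta z$.

\subsection{Reduction to equilibrium}

\begin{proposition}\label{prop:static}
If $\mathfrak s+\sum_e|\xi_e^\flat|=o(N)$, then $Z_m\asymp\me^{NG(\hat y_m)}$ and $C_z\asymp\me^{NG(\hat y_z)}$.
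\end{proposition}

\begin{proof}
The array is tame, after enlarging $\varepsilon_N$ if necessary.

\emph{Upper bounds.} We use the Hubbard--Stratonovich transformation. Given $\sigma$, let $y$ be Gaussian with mean $\beta L_N(\sigma)$ and covariance $\beta/N$ times the identity. Under the weights $w$, the marginal density of $y$ is $(N/2\pi\beta)^{q/2}\me^{NG(y)}$. For $\sigma\in U_m$, we have $|y-\beta m|\le2\beta r$ with probability at least $1/2$. Laplace's method gives $Z_m\le C\me^{NG(\hat y_m)}$.

Orient $\vv$ towards $V(z)$, and use on $U_z$ the test function $(\sqrt N\langle L_N-\hat y_z/\beta,\vv\rangle)_+\wedge1$. For small $r$ and $\delta$, this formula agrees with $\chi_z$ at the outer end of every boundary edge that is not high. Its gradients are $O(N^{-1/2})$, and each configuration has $O(N)$ neighbours. So
\[
 C_z\le C\,w\bigl[\,|L_N-z|\le2r,\ |\langle L_N-\hat y_z/\beta,\vv\rangle|\le2N^{-1/2}\bigr].
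\]
For $\sigma$ in this set, with probability bounded below, $|y-\beta z|\le3\beta r$ and $|\langle y-\hat y_z,\vv\rangle|\le CN^{-1/2}$. On this region, $G(\hat y_z+s\vv+u)\le G(\hat y_z)+Cs^2-c|u|^2$ for $u\perp\vv$. Integration gives $C_z\le C\me^{NG(\hat y_z)}$.

\emph{Lower bounds.} Since $\beta|x|^2/2\ge\langle x,y\rangle-|y|^2/(2\beta)$, we have $Z_m\ge\me^{NG(\hat y_m)}\mu_{\hat y_m}[U_m]$. Under $\mu_{\hat y_m}$, the vector $L_N$ has mean $\hat y_m/\beta$ and variance $O(1/N)$. So $\mu_{\hat y_m}[U_m]\ge1/2$.

For $C_z$, the Edwards--Sokal expansion gives
\[
 w(\sigma)=\sum_{\omega,\zeta}A(\omega)\,\tilde w(\sigma)\one_{\sigma=\zeta\text{ on }I(\omega)} .
\]
Here $A(\omega)\ge0$, $I(\omega)$ is the set of non-isolated sites, and $\zeta$ runs over the colourings of $I(\omega)$ that satisfy all bonds of $\omega$. A minimum of sums is at least the sum of the minima. Applying this to the conductances and then to the variational problem gives
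\begin{equation}\label{eq:mix}
 C_z\ge\sum_{\omega,\zeta}A(\omega)\,C_z^\zeta,\qquad\text{while}\qquad\me^{NG(y)}=\sum_{\omega,\zeta}A(\omega)\,\me^{NG^\zeta(y)}.
\end{equation}
The superscript refers to the CWP model with the spins of $I(\omega)$ frozen at $\zeta$. If $Nn_a$ of them have colour $a$, and $\bar n=\sum_an_a$, then
\[
 G^\zeta(y)=-\frac{|y|^2}{2\beta}+\langle n,y\rangle+(1-\bar n)\ln\sum_a\me^{y_a},\qquad
 F^\zeta(x)=-\frac\beta2|x|^2+\sum_a(x_a-n_a)\ln\frac{x_a-n_a}{1-\bar n}.
\]

Suppose that $\bar n=o(1)$. Then $F^\zeta$ has a critical point $x^\zeta=z+o(1)$. The point $\beta x^\zeta$ is critical for $G^\zeta$, and $G^\zeta(\beta x^\zeta)=-F^\zeta(x^\zeta)$. As in Step 1 of Proposition~\ref{prop:cap}, averaging over slices bounds $C_z^\zeta$ from below by the capacity of the network of slices. By Stirling's formula, its conductances at $x$ are at least $cN^{1-(q-1)/2}\me^{-NF^\zeta(x)}$.

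Consider lines $x^\zeta+u+\R\vv$ in the plane of $\cP$, with $u\perp\vv$ and $|u|\le N^{-1/2}$. We can choose $cN^{(q-2)/2}$ of them whose lattice approximations across $U_z$ are disjoint paths. Each path joins the boundary values $0$ and $1$. Along it, $NF^\zeta\le NF^\zeta(x^\zeta)-cNs^2+C$, where $s$ is the $\vv$-coordinate of $x-x^\zeta$. So its resistance is at most $CN^{(q-2)/2}\me^{NF^\zeta(x^\zeta)}$. Adding the conductances of the paths, and using that the Hessian of $G^\zeta$ is uniformly invertible, we get
\begin{equation}\label{eq:frozen}
 C_z^\zeta\ge c\,\me^{NG^\zeta(\beta x^\zeta)}\ge c\exp\bigl(NG^\zeta(\hat y_z)-CN|\nabla G^\zeta(\hat y_z)|^2\bigr).
\end{equation}

Once normalised, the terms of the second sum in \eqref{eq:mix} at $y=\hat y_z$ give the Edwards--Sokal law of $(\omega,\zeta)$. We have $N\nabla G^\zeta(\hat y_z)=\sum_iA_i-N\hat y_z/\beta$, where $A_i=\pi(\hat y_z)$ if $i$ is isolated and $A_i=e_{\sigma_i}$ otherwise. This vector has mean $N\nabla G(\hat y_z)=0$, and its variance is $O(N)$ by Lemma~\ref{lem:swap}(i). Also, $|I(\omega)|$ has mean at most $\mathfrak s$. So, with probability at least $1/2$, we have $\bar n\le4\mathfrak s/N$ and $N|\nabla G^\zeta(\hat y_z)|^2\le C$. Now \eqref{eq:mix} and \eqref{eq:frozen} give $C_z\ge c\,\me^{NG(\hat y_z)}$.
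\end{proof}

\subsection{Annealed estimates}

\begin{lemma}\label{lem:exp}
Let $\eta_N=\theta_N^{k+1}+M^2/N$. Uniformly in $y$, the first and second derivatives of $G_{N,k}-G_0$ are $O(\theta_N)$, and
\[
 \Var\bigl(N\partial_aG(y)\bigr)=O(b_N^2),\qquad \E\nabla G(y)=\nabla G_{N,k}(y)+O(\eta_N).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the coefficients.} The entries are centred. Under the expectation we may therefore replace each difference $\Delta_eg=g(\xi_e)-g(0)$ by
\begin{equation}\label{eq:second}
 \int_0^{\xi_e}\bigl(g'(s)-g'(0)\bigr)\,ds,
\end{equation}
and likewise for $\xi^\flat$. Let $E$ be connected, with $1\le j\le k$ bonds. The derivatives of its log-partition function that involve at least one coupling are cumulants of bounded variables, so they are bounded. Hence the first two derivatives of $\kappa_E$ are $O((\theta_N/N)^j)$. There are $O(N^{j+1})$ such sets $E$, which proves the first claim.

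Replace one entry $\xi_e$ by its conditional expectation $\xi_e^\flat$. By a second-order Taylor expansion in that entry, $\nabla\kappa_E$ changes by $O((M/N)^2(\theta_N/N)^{j-1})$. So forming $G_{N,k}$ with $\xi^\flat$ instead of $\xi$ changes its gradient by $O(M^2/N)$.

\emph{Step 2: the variance.} Up to a deterministic term, $N\partial_aG=\sum_i\mu_y[\sigma_i=a]$. Let $K_e$ be the union of the clusters of the ends of $e$, with $e$ removed. By Lemma~\ref{lem:swap}(ii), $|\Delta_e(N\partial_aG)|$ is at most $4(|\xi_e^\flat|\wedge1)$ times the $P_2$-mean of $|K_e|$. The latter is independent of $\xi_e^\flat$ and bounded in $L^2$. The Efron--Stein inequality and \eqref{eq:bN} give the variance bound.

\emph{Step 3: the mean.} Retain each bond of $\xi^\flat$ independently with probability $t$, and let $f(t)=\E_t\mu_y[\sigma_1=a]$. Then
\[
 \frac{f^{(j)}(t)}{j!}=\sum_{|E|=j}\E_t\Delta_E\,\mu_y[\sigma_1=a],
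\]
where only the bonds outside $E$ are thinned. By symmetry, $f(1)=\E\partial_aG+y_a/\beta$. Likewise, the Taylor polynomial of $f$ of degree $k$ at $0$, evaluated at $1$, equals $\partial_aG_{N,k}+y_a/\beta$ with $G_{N,k}$ formed from $\xi^\flat$. It remains to show that $f^{(j)}(t)=O(\theta_N^j)$ on $[0,1]$ for $j=k+1$.

Apply \eqref{eq:second} to each bond of $E$. The integrand $g'(s)-g'(0)$ is the limit, as $\delta\downarrow0$, of $\delta^{-1}\Delta_{e'}\Delta_{e''}g$, where $e',e''$ are parallel bonds with couplings $s$ and $\delta$. Lemma~\ref{lem:swap}(ii) for these $2j$ bonds gives
\[
 \bigl|\E_t\Delta_E\,\mu_y[\sigma_1=a]\bigr|\le C(\theta_N/N)^j\,p(E).
\]
Here $p(E)$ is the probability, under the averaged law $P_{4^j}$, that all bonds of $E$ lie in the cluster of site $1$ once they are declared open.

On this event we can explore the bonds of $E$ starting from site $1$. This orients them as $(i_l',i_l)$, $1\le l\le j$, in such a way that each $i'_l$ lies in one of the percolation clusters of $1,i_1,\dots,i_j$. Summing first over the $i_l'$ and using the bounded cluster moments gives $\sum_{|E|=j}p(E)\le CN^j$. Hence $f^{(j)}(t)=O(\theta_N^j)$.
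\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centre}]
The first claim of Lemma~\ref{lem:exp} gives the critical points $y_m,y_z$, within distance $O(\theta_N)$ of $\beta m,\beta z$. The other two claims give $|\nabla G(y_m)|=O_\PP(\eta_N+b_N/N)$. Since $b_N^2=o(N)$, it follows that
\[
 N|G(\hat y_m)-G(y_m)|\le CN|\nabla G(y_m)|^2=o_\PP(1+N\eta_N),
\]
and the same holds for $z$.

Put $Y=N(G(y_m)-G(y_z))$. Integrating $\nabla G$ along the segment from $y_z$ to $y_m$ and using Lemma~\ref{lem:exp}, we obtain
\[
 \Var Y=O(b_N^2),\qquad \E Y=N\bigl(G_{N,k}(y_m)-G_{N,k}(y_z)\bigr)+O(N\eta_N).
\]
Proposition~\ref{prop:static} applies to $\xi^\flat$ with probability tending to one. Applied to the zero array, it gives $X(0)=N(F(z)-F(m))+O(1)$. By \eqref{eq:X} and \eqref{eq:flat},
\[
 Y-S_N-a_N-N\bigl(F(z)-F(m)\bigr)=o_\PP(b_N+N\eta_N).
\]
The left-hand side has variance $O(b_N^2)$. So its mean is also $o(b_N+N\eta_N)$. Since $\E S_N=0$ and $N\eta_N=N\theta_N^{k+1}+o(b_N)$, the theorem follows.
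\end{proof}

\end{document}
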